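\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\LB}{\mathcal{L}\mathit{ieb}}
\newcommand{\ash}{\text{\textexclamdown}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cmp}[2]{\mathbin{{}_{#1}\circ_{#2}}}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
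\newtheorem{remark}[equation]{Remark}

\title{Rerooting and Koszul duality for dioperads, without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoroshkin showed that choosing a root turns a dioperad $\cP$ into a $2$-colored operad $\Psi(\cP)$, compatibly with free objects, the bar and cobar constructions, and Koszul duality. We deduce all these compatibilities from one elementary lemma on the functor that takes the sum over all roots. The proof uses no trees and never composes more than three operations. It also supplies the sign needed to match the differentials.

As illustrations, we give short derivations of (1) the dimension formula for the dioperad of Lie bialgebras and (2) the minimal model of the dioperad of triangular Lie bialgebras.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

\subsection{Motivation}
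Lie bialgebras and Frobenius algebras have operations with several inputs and several outputs, and their axioms join such operations along one edge at a time. Structures of this kind are governed by \emph{dioperads}~\cite{Gan}. In~\cite{Kh}, Khoroshkin made the tools of operad theory available for them. His functor $\Psi$ treats one leg of an operation as its only output, and remembers the original directions of the legs by two colors.

The proof in \cite[\S\S2.1--2.2]{Kh} identifies directed trees having a chosen leg with $2$-colored rooted trees. There is a classical identification of the same kind for cyclic operads (\cite{GK}; see also \cite[\S3]{Wi}). This bijection is quickly stated, but it only compares underlying spaces. A complete argument along these lines must also compare compositions, cocompositions, the bar and cobar differentials, and the Koszul duals. The differentials, in fact, do not agree under the bijection until a sign is inserted (Remark~\ref{rem:sign}). Our aim is to replace the bijection and all these comparisons by a single lemma.

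\subsection{Main Results}
We give a new proof of the following theorem, the first main result of \cite[\S0.2]{Kh}.

\begin{introtheorem}[Khoroshkin; see Proposition~\ref{prp:Psi}, Theorem~\ref{thm:main} and Corollary~\ref{cor:Koszul}]
\label{thm:A}
Rerooting is a faithful exact functor
\[
\Psi:\textbf{Dioperads}\longrightarrow\textbf{$2$-colored operads}
\]
with the following properties.
\begin{enumerate}
\item An action of $\cP$ on $V$ induces a natural action of $\Psi(\cP)$ on $(V,V^*)$.
\item $\Psi$ preserves free and cofree objects and commutes with the bar and cobar constructions.
\item A quadratic dioperad $\cP$ is Koszul exactly when $\Psi(\cP)$ is Koszul.
\end{enumerate}
\end{introtheorem}

No finiteness is assumed of $\cP$ or $V$, and operations without inputs or without outputs are allowed.

The idea is to go in the opposite direction. For a $2$-colored operad $\cO$, the sum over all choices of root is a dioperad $\Phi(\cO)$. Morphisms and twisting morphisms with target $\Phi(\cO)$ can be read off one root at a time (Lemma~\ref{lem:key}). Every object in parts (2) and (3) is universal for morphisms or for twisting morphisms, so these parts follow from the Yoneda lemma.

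The functor $\Phi$ is not new. It is a case of the right adjoint to the forgetful functor from cyclic operads to operads, found by Templeton~\cite{Te} and studied by Ward~\cite{Wa} and by Drummond-Cole and Hackney~\cite{DCH}. The latter paper also identifies dioperads with certain colored cyclic operads, and we borrow its symmetric form of the axioms. Closest in spirit are Ward's theorems intertwining such adjoints with bar--cobar duality for Feynman categories. We do not invoke these results. Our point is that in the present case the adjunction can be checked in a few lines, and that together with one sign it gives the whole of (2) and (3).

\subsection{Structure of the paper}
Section~\ref{sec:rec} recalls standard definitions. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}. Section~\ref{sec:ex} is not needed for that proof; it shortens two of the applications in~\cite{Kh}. The Gr\"obner basis computations of~\cite{Kh} are not revisited.

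\section{Dioperads and twisting morphisms -- recollection}
\label{sec:rec}

We work with chain complexes over a field of characteristic zero and use the Koszul sign rule. A \emph{set of legs} is a nonempty finite set $S$ in which each $s$ is declared an output ($\eps_s=1$) or an input ($\eps_s=-1$). Thus only the arity $(0,0)$ is excluded. It has no leg to serve as a root, so $\Psi$ could not be faithful on it.

A \emph{collection} assigns a complex to each set of legs, functorially in sign-preserving bijections. A \emph{rooted collection} does the same for pairs $(S,r)$ with $r\in S$. Call the root $r$ \emph{straight} if it is an output, call any other leg \emph{straight} if it is an input, and call the remaining legs \emph{dotted}. Then rooted collections are just $2$-colored collections. A root and a non-root leg have the same color exactly when their signs are opposite.

\begin{definition}
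A \emph{dioperad} is a collection $\cP$ with natural chain maps
\[
\cmp ij:\cP(S)\otimes\cP(T)\to\cP(U),\qquad U=(S\setminus i)\sqcup(T\setminus j),\quad \eps_i=-\eps_j,
\]
such that, for distinct legs $j,k$ of $b$,
\begin{equation}
\label{eq:axioms}
a\cmp ij b=(-1)^{|a||b|}\,b\cmp ji a,\qquad
(a\cmp ij b)\cmp kl c=a\cmp ij(b\cmp kl c).
\end{equation}
A \emph{$2$-colored operad} is a rooted collection with the same structure, except that $a\cmp ij b$ is defined only when exactly one of $i,j$ is a root. The unused root is the root of the result, and \eqref{eq:axioms} is required whenever it makes sense.
\end{definition}

These are the usual notions. The first identity merely lets us write a composite in either order. For operads, the second is the sequential axiom when the final root belongs to $a$ or $c$, and the parallel axiom when it belongs to $b$. As usual in bar--cobar duality, we omit units by passing to augmentation ideals.

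Reversing arrows gives \emph{codioperads} and \emph{$2$-colored cooperads}, with cocompositions ${}_i\Delta_j$. They are always assumed conilpotent: each element is killed by all sufficiently long iterated cocompositions.

A \emph{cut} of $U$ is an ordered decomposition $U=U'\sqcup U''$, with empty parts allowed, together with opposite signs on two new legs $i,j$. We write $S=U'\sqcup i$ and $T=U''\sqcup j$.

\begin{definition}
A degree $-1$ map $\alpha:\cC\to\cP$ from a codioperad to a dioperad, or $\beta:\cD\to\cO$ from a $2$-colored cooperad to a $2$-colored operad, is a \emph{twisting morphism} if, respectively,
\begin{align}
\partial\alpha+\sum_{\text{cuts with }\eps_j=1}(\cmp ij)\,(\alpha\otimes\alpha)\,{}_i\Delta_j&=0
&&\text{on each }\cC(U),\label{eq:MCdi}\\
\partial\beta+\sum_{\text{cuts with }r\in S}(\cmp ij)\,(\beta\otimes\beta)\,{}_i\Delta_j&=0
&&\text{on each }\cD(U,r).\label{eq:MCop}
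\end{align}
\end{definition}

In both settings the free object $\cF$, the cofree object $\cF^c$, the cobar construction $\Omega$ and the bar construction $\cB$ are characterized by natural bijections
\begin{gather}
\Hom(\cF E,\cP)=\Hom(E,\cP),\qquad \Hom(\cC,\cF^cE)=\Hom(\cC,E),\label{eq:free}\\
\Hom(\Omega\cC,\cP)=\Tw(\cC,\cP)=\Hom(\cC,\cB\cP).\label{eq:bar}
\end{gather}
Here maps to or from $E$ are maps of collections. Property \eqref{eq:bar} restates the definition of the differentials: a morphism commutes with them if and only if it does so on (co)generators, and there the condition is \eqref{eq:MCdi} or \eqref{eq:MCop} (cf.~\cite[\S6.5]{LV}).

Let $\cP=\cF E/(R)$ be quadratic. For $\alpha$ with values in $E$, the twisting equation says that $\alpha d=0$ and that its quadratic term, computed in $\cF E$, lands in $R$. So the defining property of the Koszul dual $\cP^{\ash}$, with cogenerators $sE$ and corelations $s^2R$ (cf.~\cite[\S\S7.1--7.2]{LV}), reads
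\begin{equation}
\label{eq:dual}
\Hom(\cC,\cP^{\ash})=\{\alpha\in\Tw(\cC,\cP):\ \alpha(\cC)\subset E\}.
\end{equation}
The identity of $\cP^{\ash}$ gives a twisting morphism $\kappa$, hence a morphism $\pi:\Omega\cP^{\ash}\to\cP$. One calls $\cP$ \emph{Koszul} if $\pi$ is a quasi-isomorphism. The same definitions apply to $2$-colored operads.

\section{From \emph{dioperads} to \emph{colored operads} and back}
\label{sec:proof}

\subsection{The rerooting functor $\Psi$}
For a collection $\cP$ put
\[
(\Psi\cP)(S,r):=\cP(S).
\]
If $\cP$ is a (co)dioperad, the same structure maps make $\Psi\cP$ a $2$-colored (co)operad, since its axioms are among those of $\cP$. A unit of $\cP$, rooted in its two possible ways, gives the units of the two colors. This is the functor of~\cite{Kh}.

\begin{proposition}
\label{prp:Psi}
The functor $\Psi$ is faithful and exact, and it preserves and reflects quasi-isomorphisms. An action of $\cP$ on $V$ induces an action of $\Psi\cP$ on $(V,V^*)$.
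\end{proposition}

\begin{proof}
The components of $\Psi f$ are those of $f$, and each occurs because every $S$ has a root. This proves the first sentence.

Let $a\in\cP(S)$. Placing vectors at its inputs and covectors at its outputs gives a multilinear form $\langle a\rangle$. Leaving the leg $r$ open gives an operation $\rho_r(a)$, with values in $V$ if $r$ is an output and in $V^*$ otherwise. It is determined by $\langle a\rangle$, since $V$ and $V^*$ separate each other's points. The form $\langle a\cmp ij b\rangle$ is the pairing of $\rho_i(a)$ with $\rho_j(b)$. In other words, it is $\langle a\rangle$ with $\rho_j(b)$ substituted at $i$. Opening a leg $r\in S\setminus i$ gives $\rho_r(a\cmp ij b)=\rho_r(a)\cmp ij\rho_j(b)$, as required.
\end{proof}

\subsection{The sum over all roots $\Phi$}
For a rooted collection $\cO$ put
\[
(\Phi\cO)(S):=\bigoplus_{r\in S}\cO(S,r).
\]
The sum is finite, so a map $f$ into or out of it is the same as its family of components $(f_r)$. Hence, for maps of collections of any degree,
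\begin{equation}
\label{eq:adj}
\Hom(E,\Phi\cO)=\Hom(\Psi E,\cO),\qquad \Hom(\Phi\cO,E)=\Hom(\cO,\Psi E).
\end{equation}
If $\cO$ is a $2$-colored operad, compose $a\in\Phi\cO(S)$ and $b\in\Phi\cO(T)$ by
\begin{equation}
\label{eq:Phi}
(a\cmp ij b)_r:=
\begin{cases}
a_r\cmp ij b_j,& r\in S\setminus i,\\
a_i\cmp ij b_r,& r\in T\setminus j.
\end{cases}
\end{equation}
Dually, for a $2$-colored cooperad $\cD$, define ${}_i\Delta_j$ on the summand $\cD(U,r)$ of $\Phi\cD(U)$ as the cocomposition into $\cD(S,r)\otimes\cD(T,j)$ or $\cD(S,i)\otimes\cD(T,r)$, in the same two cases.

\begin{lemma}
\label{lem:key}
$\Phi\cO$ is a dioperad and $\Phi\cD$ is a codioperad. For every dioperad $\cP$ and codioperad $\cC$ there are natural bijections
\begin{align*}
\Hom(\cP,\Phi\cO)&=\Hom(\Psi\cP,\cO),&\Hom(\Phi\cD,\cC)&=\Hom(\cD,\Psi\cC),&f&\mapsto(f_r);\\
\Tw(\cC,\Phi\cO)&=\Tw(\Psi\cC,\cO),&\Tw(\Phi\cD,\cP)&=\Tw(\cD,\Psi\cP),&\alpha&\mapsto(\eps_r\alpha_r).
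\end{align*}
\end{lemma}

\begin{proof}
\emph{Axioms.} Formula \eqref{eq:Phi} is symmetric in $a$ and $b$. The $r$-components of the two sides of associativity are the two bracketings of
\[
a_r\cmp ij b_j\cmp kl c_l,\qquad a_i\cmp ij b_r\cmp kl c_l,\qquad\text{or}\qquad a_i\cmp ij b_k\cmp kl c_r,
\]
according as $r$ is a leg of $a$, $b$ or $c$. They agree in $\cO$.

\emph{Morphisms.} By \eqref{eq:Phi} and symmetry, $f:\cP\to\Phi\cO$ preserves compositions if and only if $f_r(a\cmp ij b)=f_r(a)\cmp ij f_j(b)$ whenever $r\in S\setminus i$. This says that $(f_r):\Psi\cP\to\cO$ preserves compositions.

Reversing arrows in these two paragraphs gives the statements about $\Phi\cD$. It is conilpotent because, on each summand, its iterated cocompositions are those of $\cD$.

\emph{Twisting morphisms.} We treat both cases at once. Fix $r\in U$. Exchanging the two sides of a cut divides the cuts of $U$ into pairs. Each pair has exactly one member with $\eps_j=1$ and exactly one with $r\in S$. As $\alpha$ is odd, the exchange negates $(\cmp ij)(\alpha\otimes\alpha)\,{}_i\Delta_j$. So the $r$-component of \eqref{eq:MCdi} is
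\[
\partial\alpha_r+\sum_{\text{cuts with }r\in S}\eps_j\,(\cmp ij)\,(\alpha_r\otimes\alpha_j)\,{}_i\Delta_j=0.
\]
Multiplied by $\eps_r$, this is \eqref{eq:MCop} for $\beta_r=\eps_r\alpha_r$.
\end{proof}

\begin{theorem}
\label{thm:main}
There are natural isomorphisms of dg (co)operads
\[
\Psi\cF\cong\cF\Psi,\qquad\Psi\cF^c\cong\cF^c\Psi,\qquad\Psi\Omega\cong\Omega\Psi,\qquad\Psi\cB\cong\cB\Psi.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, \eqref{eq:adj} and the universal properties \eqref{eq:free} and \eqref{eq:bar}, we have, naturally in $\cO$ and $\cD$,
{\small
\begin{alignat*}{4}
\Hom(\Psi\cF E,\cO)&=\Hom(\cF E,\Phi\cO)&&=\Hom(E,\Phi\cO)&&=\Hom(\Psi E,\cO)&&=\Hom(\cF\Psi E,\cO),\\
\Hom(\cD,\Psi\cF^cE)&=\Hom(\Phi\cD,\cF^cE)&&=\Hom(\Phi\cD,E)&&=\Hom(\cD,\Psi E)&&=\Hom(\cD,\cF^c\Psi E),\\
\Hom(\Psi\Omega\cC,\cO)&=\Hom(\Omega\cC,\Phi\cO)&&=\Tw(\cC,\Phi\cO)&&=\Tw(\Psi\cC,\cO)&&=\Hom(\Omega\Psi\cC,\cO),\\
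\Hom(\cD,\Psi\cB\cP)&=\Hom(\Phi\cD,\cB\cP)&&=\Tw(\Phi\cD,\cP)&&=\Tw(\cD,\Psi\cP)&&=\Hom(\cD,\cB\Psi\cP).
\end{alignat*}}%
Apply the Yoneda lemma.
\end{proof}

\begin{remark}
\label{rem:sign}
The isomorphism $\Psi\cF\cong\cF\Psi$ is the identity on generators, whereas $\Psi\Omega\cong\Omega\Psi$ negates the generators with dotted root. Without this correction the two cobar differentials differ by a sign in every term that creates a dotted edge. The sign is not recorded in~\cite{Kh}. It reflects the exchange of cyclic and anticyclic structures under bar duality~\cite{GK}.
\end{remark}

\subsection{The Koszul property}

\begin{corollary}
\label{cor:Koszul}
If $\cP=\cF E/(R)$ is quadratic, then $\Psi\cP=\cF(\Psi E)/(\Psi R)$ is quadratic and $\Psi(\cP^{\ash})\cong(\Psi\cP)^{\ash}$. Moreover, $\cP$ is Koszul if and only if $\Psi\cP$ is.
\end{corollary}

\begin{proof}
A morphism $f:\cF E\to\Phi\cO$ kills $R$ if and only if $(f_r)$ kills $\Psi R$. This gives the presentation of $\Psi\cP$. It is quadratic because $\Psi\cF E\cong\cF\Psi E$ fixes the generators.

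Likewise, $\alpha:\Phi\cD\to\cP$ takes values in $E$ if and only if $(\eps_r\alpha_r)$ takes values in $\Psi E$. So Lemma~\ref{lem:key} and \eqref{eq:dual} give
\[
\Hom(\cD,\Psi(\cP^{\ash}))=\Hom(\Phi\cD,\cP^{\ash})=\Hom(\cD,(\Psi\cP)^{\ash}).
\]
Hence $\Psi(\cP^{\ash})\cong(\Psi\cP)^{\ash}$. Following the identity map through these bijections shows that the canonical twisting morphism of $\Psi\cP$ becomes $(\eps_r\kappa)$.

The third line in the proof of Theorem~\ref{thm:main}, with $\cC=\cP^{\ash}$ and $\cO=\Psi\cP$, sends $\Psi\pi$ to the same $(\eps_r\kappa)$. Thus $\Psi\pi$ is identified with the canonical morphism $\Omega(\Psi\cP)^{\ash}\to\Psi\cP$. By Proposition~\ref{prp:Psi}, it is a quasi-isomorphism if and only if $\pi$ is.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Examples}
\label{sec:ex}
From now on units are restored. Both statements below are due to Khoroshkin \cite[\S\S4.2, 4.4]{Kh}.

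\subsection{Dimensions for the dioperad $\LB$ of Lie bialgebras}

\begin{proposition}
For $m,n\ge0$ we have $\dim\LB(m+1,n+1)=(m+n)!^2/(m!\,n!)$.
\end{proposition}

\begin{proof}
We start as in~\cite{Kh}. Let $\chi=\sum\dim\LB(m,n)\frac{x^my^n}{m!\,n!}$, so that the series of $\Psi\LB$ is $G=(X,Y):=(\partial_y\chi,\partial_x\chi)$. By~\cite{Gan}, $\LB$ is Koszul, and $\LB^{\ash}(m,n)$ is one-dimensional, of degree $m+n-2$, for all $m,n\ge1$. The Euler characteristic series of $\Psi\LB^{\ash}$ is therefore
\[
K=\bigl((1-e^{-x})e^{-y},\ (1-e^{-y})e^{-x}\bigr).
\]
By Corollary~\ref{cor:Koszul}, $\Psi\LB$ is resolved by a free operad whose generators have Euler characteristic series $\mathrm{id}-K$. Hence $G=\mathrm{id}+(\mathrm{id}-K)\circ G$, that is, $K\circ G=\mathrm{id}$. With $a=1-e^{-X}$ and $b=1-e^{-Y}$ this reads
\[
x=a(1-b),\qquad y=b(1-a).
\]
The Jacobian of this substitution is $J=1-a-b$, and $\partial_xa=(1-a)/J$. So $\partial_x\partial_y\chi=\partial_xX=1/J$. On changing variables in the residue, $J$ cancels:
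\[
[x^my^n]\,\frac1J
=\operatorname{Res}\frac{dx\,dy}{J\,x^{m+1}y^{n+1}}
=\operatorname{Res}\frac{da\,db}{a^{m+1}(1-a)^{n+1}\,b^{n+1}(1-b)^{m+1}}
=\binom{m+n}{m}^{2}.
\]
Multiply by $m!\,n!$.
\end{proof}

\subsection{The minimal model for triangular Lie bialgebras}
The dioperad $\LB^{\triangle}$ governs Lie algebras with a skew-symmetric solution of the classical Yang--Baxter equation. Let $\cQ$ be the quasi-free dioperad proposed as its resolution by Merkulov~\cite{Me}. It has skew-symmetric generators $\ell_m$ of arity $(m,1)$ and degree $m-2$, and $r_n$ of arity $(0,n)$ and degree $n-2$, for $m,n\ge2$. Its differential expresses that the $\ell_m$ form an $L_\infty$-structure and that $\sum r_n$ is a Maurer--Cartan element for their Schouten extensions. Thus
\[
dr_{n+1}=\sum_{k\ge2}\ \sum_{n_1+\dots+n_k=n}\pm\,\ell_k(r_{n_1+1},\dots,r_{n_k+1}),
\]
where one output of each $r_{n_i+1}$ enters $\ell_k$, and the external labels are distributed in all ways.

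\begin{theorem}
The projection $\cQ\to\LB^{\triangle}$ is a minimal model.
\end{theorem}

The proof in~\cite{Kh} uses a Gr\"obner basis and an inclusion--exclusion resolution. We use instead three classical facts (see \cite[Appendix B]{Qu} and \cite{LV}):
\begin{enumerate}
\item[(a)] The map of operads $L_\infty\to\Lie$ is a quasi-isomorphism.
\item[(b)] For a complex $M$, Quillen's dg Lie algebra $\Lie(s^{-1}\bar S(sM))$ on the reduced symmetric coalgebra maps quasi-isomorphically onto the abelian Lie algebra $M$.
\item[(c)] For a vector space $Z$, the free product $L\mapsto\Lie(Z)*L$ commutes with homology. Indeed, as a complex it is $L\oplus\Lie(UL\otimes Z)$, and $UL\cong S(L)$.
\end{enumerate}

\begin{proof}
The differential is decomposable. Also $H_0(\cQ)=\LB^{\triangle}$, since $d\ell_3$ and $dr_3$ are the Jacobi and Yang--Baxter relations. By Proposition~\ref{prp:Psi}, and since the characteristic is zero, it remains to show that the free $\Psi\cQ$-algebra $(\mathfrak g,M)$ on any pair $(A,B)$ of finite-dimensional vector spaces has homology only in degree $0$.

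By Theorem~\ref{thm:main}, $\Psi\cQ$ is freely generated by the rooted $\ell_m$ and the rooted $r_{n+1}$. The latter are operations $T_n:\Lambda^nM\to\mathfrak g$, the components of a homotopy relative Rota--Baxter operator $T$ (cf.~\cite{LST}). The root of a term of $dr_{n+1}$ lies either on $\ell_k$ or on some $r_{n_i+1}$, so
\begin{equation}
\label{eq:dT}
dT_n=\sum\pm\,\ell_k(T_{n_1},\dots,T_{n_k})+\sum_{p<n}\pm\,T_p(\dots).
\end{equation}
The first sum is the Maurer--Cartan expression for $T:\bar S(sM)\to\mathfrak g$.

Give weight $1$ to $Z:=A\oplus B$, weight $0$ to $\ell_m$, and weight $n$ to $T_n$. The differential preserves weight, and each weight component of $N:=\mathfrak g\oplus M$ is finite-dimensional. We argue by induction on the weight.

Put $W=\bigoplus_nT_n(\Lambda^nM)=s^{-1}\bar S(sM)$. Cutting an expression at its outermost $T$'s identifies $N$ with the part of $L_\infty(Z\oplus W)$ of degree at most one in $B$. (For a dotted root, write the unique letter of $B$ outside the $T$'s at the input serving as the root.) Filter $N$ by the total number of arguments of the outermost $T$'s. The second sum in \eqref{eq:dT} lowers this number, and the rest of the differential preserves it.

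The associated graded complex is thus a direct summand of $L_\infty(Z\oplus W)$, with differential coming from $L_\infty$, from $M$, and from the first sum in \eqref{eq:dT}. Filtering by the number of letters and using (a), we see that this complex maps quasi-isomorphically onto $\Lie(Z)*\Lie(W)$, where $\Lie(W)$ has Quillen's differential. By (b) and (c), its homology is $\Lie(Z)*H(M)$, with $H(M)$ abelian.

Here $H(M)$ enters through $T_1$, which raises weight by one. So the part of weight $w$ involves $H(M)$ only in weights less than $w$, and by induction it lies in degree $0$. The filtration is finite in each weight, so $H(N)$ lies in degree $0$ in weight $w$ as well.
\end{proof}

\begin{thebibliography}{DCH}
\bibitem[DCH]{DCH} G.\,C.~Drummond-Cole, P.~Hackney, \emph{Dwyer--Kan homotopy theory for cyclic operads}, arXiv:1809.06322.
\bibitem[Gan]{Gan} W.\,L.~Gan, \emph{Koszul duality for dioperads}, Math. Res. Lett. 10 (2003), 109--124.
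\bibitem[GK]{GK} E.~Getzler, M.~Kapranov, \emph{Cyclic operads and cyclic homology}, in: Geometry, Topology, and Physics, International Press, 1995, 167--201.
\bibitem[Kh]{Kh} A.~Khoroshkin, \emph{Input/output coloring and Gr\"obner basis for dioperads}, arXiv:2602.20069.
\bibitem[LST]{LST} A.~Lazarev, Y.~Sheng, R.~Tang, \emph{Homotopy relative Rota--Baxter Lie algebras, triangular $L_\infty$-bialgebras and higher derived brackets}, arXiv:2008.00059.
\bibitem[LV]{LV} J.-L.~Loday, B.~Vallette, \emph{Algebraic Operads}, Springer, 2012.
\bibitem[Me]{Me} S.~Merkulov, \emph{Twisting of properads}, arXiv:2209.06742.
\bibitem[Qu]{Qu} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.
\bibitem[Te]{Te} J.~Templeton, unpublished Ph.D. thesis, as cited in~\cite{DCH}.
\bibitem[Wa]{Wa} B.\,C.~Ward, \emph{Six operations formalism for generalized operads}, arXiv:1701.01374.
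\bibitem[Wi]{Wi} T.~Willwacher, \emph{Cyclic operads through modules}, arXiv:2403.18399.
\end{thebibliography}

\end{document}
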